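\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf The gap edge and the dip structure across the strong-coupling cross-over of Eliashberg theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
From numerical solutions of the Eliashberg equations, Varelogiannis and Pietronero identified a cross-over at which the gap $\Delta_g$ reaches the phonon energies and a dip appears in the density of states. We treat this cross-over exactly at $T=0$ and $\mu^*=0$, for a general phonon spectrum, by means of a comparison principle on the real frequency axis. The gap edge increases strictly with the coupling $\lambda$, so the cross-over occurs at a single coupling, which exceeds $2.46$ for Einstein phonons. At every coupling $\Delta_g\le E_1\sqrt{\lambda\langle\omega^2\rangle}$, where the universal constant $E_1<\sqrt2$ is the best possible. For a bounded spectrum and large $\lambda$ the gap lies below this bound by $\frac14\Omega_*\ln\lambda+O(\Omega_*)$, where $\Omega_*$ is a ratio of two spectral moments. The density of states then tends to a ladder of sharp peaks. In every dip between them it is of order $\lambda^{-1/2}$, with a universal profile that we obtain by quadratures.
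\end{abstract}

\noindent PACS numbers: 74.20.Fg, 74.25.Jb

\begin{center}{\bf I. INTRODUCTION}\end{center}

Eliashberg theory is simplest at imaginary frequencies, but tunneling and photoemission measure its continuation to real ones. At strong coupling this continuation is very different from the BCS form. Varelogiannis and Pietronero \cite{VP} found numerically that the change sets in when $\Delta_g$ is comparable to the phonon energy, near $\lambda\approx3$. They observed a dip and a second peak above the gap that are unrelated to features of the phonon spectrum. They interpreted this as the onset of Bose condensation and identified it with the condition $k_F\xi\approx2\pi$ of Ref.~\cite{PS}.

The formal limit $\lambda=\infty$ has been studied by numerical and approximate methods \cite{MC,KMM,Com,Wu}. The discrete spectrum of that limit, and its description by a differential equation for a phase, come from those works. Ref.~\cite{Wu} also examines the effect of a small phonon frequency. The recent calculations of Ref.~\cite{DY} cover $\Delta_g\lesssim\Omega$ and $\lambda=\infty$, but not the range in between. The dependence of $\Delta_g$ on the spectrum was explored numerically in Ref.~\cite{MLC}.

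Rigorous work has so far concerned imaginary frequencies. The bound $T_c<0.1828\sqrt{\lambda\langle\omega^2\rangle}$, suggested by Ref.~\cite{AD} and conjectured in Ref.~\cite{KAY}, has been proved by Kondratev and by Rens \cite{R1}. Uniqueness of the positive solution at $T>0$ is proved in Ref.~\cite{R2}. These results do not control $\Delta_g$, because analytic continuation does not preserve inequalities.

Here we obtain such control. Put $d\nu=\alpha^2F(\Omega)\,d\Omega$ and
\[
\lambda=2\int\frac{d\nu}{\Omega},\qquad g^2=\lambda\langle\omega^2\rangle=2\int\Omega\,d\nu,\qquad
\Omega_*=\frac{\int\Omega^2d\nu}{\int\Omega\,d\nu}.\tag{1}
\]
We assume that $\lambda$ and $g$ are finite and nonzero. To vary $\lambda$ means to multiply $\nu$ by a constant. We shall prove that {\it $\Delta_g$ is positive and strictly increasing in $\lambda$, and that for every spectrum}
\[
\Delta_g\le E_1\,g .\tag{2}
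\]
Here $E_1<E_2<\dots$ are the universal levels of the $\lambda=\infty$ problem. {\it If the spectrum has bounded support, then as $\lambda\to\infty$}
\[
\Delta_g=E_1\,g-\tfrac14\,\Omega_*\ln\lambda+O(\Omega_*),\tag{3}
\]
{\it and in each dip the reduced density of states $N=N_s/N_n$ obeys}
\[
\frac{g}{\Omega_*}\,N(gE)\longrightarrow n(E)>0,\qquad E_j<E<E_{j+1},\tag{4}
\]
{\it in the sense of averages over any closed subinterval.} The universal function $n$ is given in Eq.~(30). The constant in $O(\Omega_*)$ depends on the shape of the spectrum. To our knowledge Eqs.~(2)--(4), the real-axis comparison principle and the first integral (19) are new. Numerical work puts $E_1$ near $1.16$ \cite{Com}, but no numerical input is used below.

Section II constructs the solution, proves the comparison principle and locates the cross-over. Section III treats infinite coupling and proves (2). Section IV derives (3) and (4). Section V returns to the condition on $k_F\xi$, and Section VI collects the conclusions.

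\begin{center}{\bf II. THE GAP FUNCTION AND THE CROSS-OVER CONDITION}\end{center}

Let $k(s)=\int\Omega\,d\nu/(\Omega^2+s^2)$ and $\Gamma=\int_{-\infty}^\infty k\,ds=\pi\int d\nu$. Then $k(0)=\lambda/2$ and $k(s)<g^2/2s^2$. The isotropic equations at $T=0$ and $\mu^*=0$ are
\[
Z(i\omega)[\Delta(i\omega)+i\omega]=i\omega+\int k(s)\,e^{i\varphi(\omega+s)}ds,\qquad
\tan\varphi=\frac{\omega}{\Delta(i\omega)} .\tag{5}
\]
We consider even, positive $\Delta(i\omega)$, so that $\varphi$ is odd and $0<\varphi<\pi/2$ for $\omega>0$. Eliminating $Z$ gives the angular form \cite{YA}
\[
\omega\cos\varphi(\omega)=J\varphi(\omega)\equiv\int k(s)\sin[\varphi(\omega)-\varphi(\omega+s)]\,ds .\tag{6}
\]

The natural unknown at complex frequency is $m(z)=[(\Delta+z)/(\Delta-z)]^{1/2}$, for which $m(i\omega)=e^{i\varphi}$. We write $w=1/m$ and $u=\ln m$. Then $N(E)=\frac12{\rm Im}\,(m-w)(E+i0)$.

We call $m$ {\it causal} if it is analytic outside two real cuts $|E|\ge\Delta_g>0$, maps the upper half plane into itself, and satisfies $m(0)=1$, $m(z)m(-z)=1$, $m(\bar z)=\overline{m(z)}$ and ${\rm Re}\,m(i\omega)>0$. We take $\Delta_g$ as large as possible, so that it is the lower edge of $N$. The Herglotz representations of $m$ and $u$ are
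\[
m(z)=1+\int\rho(dE)\Big[\frac1{E-z}-\frac1E\Big],\qquad
u(z)=\int_{\Delta_g}^\infty\frac{2z\,\chi(E)\,dE}{E^2-z^2},\tag{7}
\]
with $\rho\ge0$ carried by the cuts and $0\le\chi\le1$. In particular $\int\rho/(E^2+\omega^2)=\sin\varphi/\omega$. Let $\kappa=m'(0)=\int\rho/E^2$, and let $d$ be the distance from $z$ to the cuts. For $\omega>0$, $|x|<\Delta_g$ and $n\ge1$, Eq.~(7) gives
\[
\begin{gathered}
\varphi\le2\arctan\frac{\omega}{\Delta_g},\qquad |\varphi'|\le\frac{\sin\varphi}{\omega}\le\kappa,\\
|u^{(n)}(z)|\le\frac{C_n}{d^{\,n}},\qquad 0<u'(x)\le\frac1{\Delta_g-x}+\frac1{\Delta_g+x}.
\end{gathered}\tag{8}
\]

A phonon moves spectral weight from $E$ to $E^\Omega=E+\Omega\,{\rm sgn}\,E$. Accordingly we define
\[
S_\Omega m(z)=1+\int\rho\Big[\frac1{E^\Omega-z}-\frac1E\Big],\qquad A(z)=z+\pi\int S_\Omega m(z)\,d\nu .\tag{9}
\]
For $|{\rm Re}\,z|<\Delta_g$ we have $\pi S_\Omega m(z)=\int\Omega\,m(z+is)\,ds/(\Omega^2+s^2)$. Hence $A(i\omega)$ is the right side of (5), and the continued equation is
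\[
m(z)^2=\frac{A(z)}{A(-z)},\quad\mbox{that is,}\quad z\cosh u(z)=Jm(z)\equiv\int J_\Omega m(z)\,d\nu,\tag{10}
\]
where
\[
J_\Omega m(z)=\frac\pi2\big[m(z)S_\Omega m(-z)-w(z)S_\Omega m(z)\big]
=\int\frac{\Omega\,\sinh[u(z)-u(z+is)]}{\Omega^2+s^2}\,ds .
\]
Moving the contour to the imaginary axis, as in Ref.~\cite{MSC}, gives for $0<{\rm Re}\,z\ne\Omega$
\[
\pi S_\Omega m(z)=\int\frac{\Omega\,m(i\omega)\,d\omega}{\Omega^2-(z-i\omega)^2}+\pi\,\Theta({\rm Re}\,z-\Omega)\,m(z-\Omega).\tag{11}
\]
The same formula with $w$ on the right gives $\pi S_\Omega m(-z)$.

\begin{center}{\bf II.a The causal solution and its edge}\end{center}

Start from $m_0=1$ and iterate $m_{n+1}=[A_n(z)/A_n(-z)]^{1/2}$. Each $A_n$ maps the upper half plane into itself, and therefore so does $m_{n+1}$. On the imaginary axis $\varphi_{n+1}=\arg A_n$. With $k_\pm=k(\omega-\omega')\pm k(\omega+\omega')\ge0$,
\[
{\rm Re}\,A=\int_0^\infty k_+\cos\varphi(\omega')\,d\omega',\qquad
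{\rm Im}\,A=\omega+\int_0^\infty k_-\sin\varphi(\omega')\,d\omega' .\tag{12}
\]
Thus $\varphi_n$ increases with $n$. It is also nondecreasing in $\omega$, since convolution with $k$ preserves both monotone functions and even unimodal ones.

Fix $a>0$ and choose $\epsilon>0$ with $2k(2a)\,{\rm arsinh}(a/\epsilon)\ge1+\lambda$. If $\Delta_n(i\omega)\ge\epsilon$ on $[0,a]$, then ${\rm Re}\,A_n\ge(1+\lambda)\epsilon$ there. Since $\int_0^\infty k_-\,d\omega'\le\lambda\omega$, we have ${\rm Im}\,A_n\le(1+\lambda)\omega$. So $\Delta_{n+1}\ge\epsilon$ on $[0,a]$, and these bounds hold for all $n$.

Next, if the gap of $m$ is at least $\delta$ and $|x|<\delta$, then
\[
|A(x)-A(0)|<\delta+\pi\int d\nu\,\frac{\delta(\Omega+\delta)}{\Omega}\int\frac{\rho}{(|E|+\Omega)^2}\le(1+\pi\lambda)\delta .\tag{13}
\]
The last step uses $2(|E|+\Omega)^2\ge E^2+(\Omega+\delta)^2$. Take $\delta=(1+\lambda)\epsilon/(1+\pi\lambda)$. By induction $A_n>0$ on $(-\delta,\delta)$, and every $m_n$ has a gap of at least $\delta$. Since $\kappa_n\le1/\epsilon$, Vitali's theorem gives {\it a causal solution $m$ with a hard gap and nondecreasing $\varphi$.}

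For any positive solution, $\Delta\le\Gamma$ and $\omega\cos\varphi\le k*\cos\varphi\le\Gamma$. Hence $\cos\varphi$ is square integrable, and then so is $\omega\cos\varphi$.

We also need the behaviour at the edge:
\[
m(x)\to\infty\quad\mbox{and}\quad A(-x)\to0\qquad\mbox{as }x\uparrow\Delta_g .\tag{14}
\]
Equivalently $\Delta(x)\to\Delta_g$, which is the definition of the gap in Ref.~\cite{VP}. The two statements in (14) are equivalent by (10) and (13). Suppose that instead $m(x)\to M<\infty$. By (7), $m$ is then continuous at $\Delta_g$ within ${\rm Re}\,z\le\Delta_g$. By (9) and (11), near $\Delta_g$,
\[
m(z)^2=\frac{a_\epsilon(z)+\pi\int_{\Omega<\epsilon}m(z-\Omega)\,d\nu}{b_\epsilon(z)+\pi\int_{\Omega<\epsilon}w(z-\Omega)\,d\nu}.
\]
Here $a_\epsilon$ and $b_\epsilon$ are analytic at $\Delta_g$ and real on the real axis. Their values at $\Delta_g$ tend to $A(\pm\Delta_g)>0$ as $\epsilon\to0$.

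Fix $\epsilon$ small, and then a small neighbourhood of $\Delta_g$. In it, if the values $m(z-\Omega)$ lie within $M/2$ of $M$, then $m(z)$ lies within $M/4$ of $\pm M$. By continuity along horizontal lines, $m$ stays within $M/4$ of $M$. The same equation then gives ${\rm Im}\,m(z)\le\frac12\sup_{\Omega<\epsilon}{\rm Im}\,m(z-\Omega)+C\,{\rm Im}\,z$. So ${\rm Im}\,m\to0$ uniformly on a real interval around $\Delta_g$. Both $m$ and $w$ continue through this interval, which contradicts the definition of $\Delta_g$.

\begin{center}{\bf II.b Comparison on the two axes}\end{center}

{\it Imaginary axis. Let $\varphi,\tilde\varphi$ be odd, with values in $(0,\pi/2)$ for $\omega>0$. Let $\omega/\sin\varphi$ and $\omega/\sin\tilde\varphi$ be at most $C(1+\omega)$, and let $\int_0^\infty(1+\omega)\cos^2\varphi\,d\omega<\infty$. If $J\varphi\ge\omega\cos\varphi$ and $J\tilde\varphi\le\omega\cos\tilde\varphi$ for $\omega>0$, then $\varphi\ge\tilde\varphi$.}

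The argument is that of Brezis and Oswald \cite{BO}, and is a form of the convexity used in Ref.~\cite{R2}. Put $c=\cos\varphi$ and $\sigma=\sin\varphi$, and let subscripts label two positive frequencies. The hypotheses say that
\[
\int_0^\infty\Big(k_+\frac{c_2}{c_1}-k_-\frac{\sigma_2}{\sigma_1}\Big)d\omega_2-\frac{\omega_1}{\sigma_1}
\]
is nonnegative for $\varphi$ and nonpositive for $\tilde\varphi$. Multiply the difference by $H=(c^2-\tilde c^2)_+=(\tilde\sigma^2-\sigma^2)_+$, evaluated at $\omega_1$, and integrate. The term in $\tilde c_2/\tilde c_1$ converges because of the inequality for $\tilde\varphi$. The others converge because $H\le c^2$. With $t=c/\tilde c$, $\tau=\tilde\sigma/\sigma$ and $q(t)=(t-1/t)_+$, symmetrization gives
\[
\begin{split}
0\le{}&-\frac12\iint k_+\tilde c_1\tilde c_2(t_1-t_2)[q(t_1)-q(t_2)]\\
&-\frac12\iint k_-\sigma_1\sigma_2(\tau_1-\tau_2)[q(\tau_1)-q(\tau_2)]
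-\int\omega H\Big(\frac1\sigma-\frac1{\tilde\sigma}\Big).
\end{split}\tag{15}
\]
No term is positive, and the last is negative unless $H=0$. This proves the statement. It also shows that the solution of Section II.a is the only positive one.

{\it Real axis. Suppose in addition that $\varphi,\tilde\varphi$ come from causal functions $m,\tilde m$. Let $(0,\bar x)$ lie in both gaps. Assume that $Jm\ge x\cosh u$ and $J\tilde m\le x\cosh\tilde u$ there, with one inequality strict at each point. Then $u>\tilde u$ on $(0,\bar x)$.}

We know that $\varphi\ge\tilde\varphi$, and strictness excludes $\varphi\equiv\tilde\varphi$. By (12), $A(0)<\tilde A(0)$ and ${\rm Im}\,A(i\omega)\ge{\rm Im}\,\tilde A(i\omega)$. The hypotheses also say that $\varphi\ge\arg A$ and $\tilde\varphi\le\arg\tilde A$. Hence $\kappa>\tilde\kappa$, and $u>\tilde u$ for small $x>0$.

Suppose that $x$ is the first point where $u=\tilde u$. Let $\beta=\arg(\Omega^2-x^2+\omega^2+2ix\omega)\in(0,\pi)$ and $t=\tanh u(x)$. By (11), for $\Omega\ne x$,
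\[
\begin{split}
J_\Omega m(x)={}&2\Omega\cosh u(x)\int_0^\infty\frac{t\cos\beta\cos\varphi-\sin\beta\sin\varphi}{|\Omega^2-(x-i\omega)^2|}\,d\omega\\
&+\pi\,\Theta(x-\Omega)\sinh[u(x)-u(x-\Omega)] .
\end{split}\tag{16}
\]
The derivative of the numerator with respect to $\varphi$ is $-t\cos\beta\sin\varphi-\sin\beta\cos\varphi$. This is nonpositive if $\beta\le\pi/2$. Otherwise it is at most $-\sin(\beta+\varphi)$.

At this point causality decides the sign. We have $\beta<\pi-2\arctan(\omega/x)$, while $\varphi<2\arctan(\omega/x)$ by (8). So $\beta+\varphi<\pi$, and the numerator does not increase between $\tilde\varphi$ and $\varphi$. The last term of (16) decreases with $u(x-\Omega)$. Therefore $J_\Omega m(x)\le J_\Omega\tilde m(x)$, and by continuity this holds also at $\Omega=x$. This contradicts the strict inequality assumed, and the statement follows.

Setting $t=1$ in the same argument shows that, for $x>0$ in both gaps,
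\[
\varphi\ge\tilde\varphi\ \mbox{ and }\ u\ge\tilde u\mbox{ on }(0,x-\Omega]\quad\Longrightarrow\quad S_\Omega m(-x)\le S_\Omega\tilde m(-x).\tag{17}
\]

\begin{center}{\bf II.c The cross-over coupling}\end{center}

Let $m,\tilde m$ be the solutions at couplings $\lambda<\tilde\lambda$, and let $J$ refer to $\lambda$. Then $J\tilde m=(\lambda/\tilde\lambda)z\cosh\tilde u$, so $u>\tilde u$ on the common gap. By (14), $\Delta_g\le\tilde\Delta_g$. Also, (17) gives $x+A(-x)\le(\lambda/\tilde\lambda)[x+\tilde A(-x)]$. If the gaps were equal, (14) would turn this into $\Delta_g\le(\lambda/\tilde\lambda)\Delta_g$, which is false.

So {\it $\Delta_g$ is strictly increasing in $\lambda$.} It tends to zero as $\lambda\to0$ by (2), and to infinity as $\lambda\to\infty$ by (3). For a bounded spectrum and any chosen phonon energy $\Omega_{ph}$, {\it there is therefore a unique $\lambda^*$ with $\Delta_g<\Omega_{ph}$ for $\lambda<\lambda^*$ and $\Delta_g>\Omega_{ph}$ for $\lambda>\lambda^*$.}

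For an Einstein spectrum with $\Omega=1$, compare with the BCS function $\tilde m=[(1+z)/(1-z)]^{1/2}$. Fourier transformation gives
\[
\frac{J\tilde\varphi}{\cos\tilde\varphi}=\lambda\int_0^\infty e^{-\tau}K_0(\tau)\sin\omega\tau\,d\tau\le\lambda\omega\int_0^\infty\tau e^{-\tau}K_0(\tau)\,d\tau=\frac{\lambda\omega}{3}.
\]
Hence $\varphi\ge\tilde\varphi$ for $\lambda\le3$. If also $\Delta_g\ge1$, then $A(-x)>0$ for $x<1$. Applying (17) and letting $x\uparrow1$, we get
\[
\frac1\lambda\le\frac\pi2S_1\tilde m(-1)=\frac\pi2-\int_1^\infty\sqrt{\frac{E+1}{E-1}}\,\frac{dE}{E(E+2)}
=\frac\pi4-\frac{\ln(2+\sqrt3)}{2\sqrt3}<0.406 .
\]
Thus $\lambda^*>2.46$, in agreement with the estimate $\lambda\approx3$ of Ref.~\cite{VP}.

\begin{center}{\bf III. INFINITE COUPLING AND THE SHARP BOUND}\end{center}

In this section and the next we use units in which $g=1$, so that $\int\Omega\,d\nu=1/2$.

\begin{center}{\bf III.a The limit and its first integral}\end{center}

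Consider Einstein spectra with $\Omega\to0$, for which $k=1/[2(\Omega^2+s^2)]$. Differentiating (6) at $\omega=0$ gives
\[
1=\int k(s)\cos\varphi(s)\,[\kappa-\varphi'(s)]\,ds .
\]
The integrand is nonnegative by (8). For $1.1\le\kappa s\le1.5$ we have $\cos\varphi\ge\cos1.5$ and $\varphi'\le\kappa/1.1$. Hence $k(1.5/\kappa)\le C$, and $\kappa$ stays bounded as $\Omega\to0$.

Write $\delta=\Delta_g$. By (14), $m(-\delta)=A(-\delta)=0$. These two conditions imply
\[
\int_{E<0}\frac{\rho}{|E|(|E|-\delta)}\ge\frac1\delta-\kappa,\qquad
\int_{E<0}\frac{\rho}{(|E|-\delta)(|E|-\delta+\Omega)}\le\kappa+\frac{2\delta}{\pi}.
\]
Since $|E|-\delta+\Omega\le|E|\max(1,\Omega/\delta)$, we obtain $1-\kappa\delta\le(\kappa+2\delta/\pi)\max(\delta,\Omega)$. So $\delta$ stays bounded away from zero.

A subsequence therefore converges to a function $m_\infty$. By dominated convergence it solves
\[
z\cosh u=J_\infty m\equiv\lim_{\Omega\to0}\frac{J_\Omega m}{2\Omega}=\frac12\,{\rm p.v.}\!\int\frac{\sinh[u(z)-u(z+is)]}{s^2}\,ds .
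\]
This equation excludes a constant. The limiting angle is analytic and nondecreasing, so it stays below $\pi/2$, and $m_\infty$ is causal. Call its gap $E_1$. For the rest of Section III.a and in Section III.b we drop the subscript $\infty$.

Expanding (9) to first order in $\Omega$, and using $m'(z)=m^2m'(-z)$, we find the Riccati equation
\[
\begin{gathered}
\pi m'=P+Qm^2,\\
P(z)=z+\pi\int_{E<0}\frac{\rho}{(z+|E|)^2},\qquad Q(z)=z+\pi\int_{E>0}\frac{\rho}{(z+E)^2}.
\end{gathered}\tag{18}
\]
The coefficients are analytic for ${\rm Re}\,z>-E_1$. From (7) we also have $\pi m'(z)=P(z)+Q(-z)$. Comparing this with (18) at $z$ and at $-z$ gives
\[
Q(-z)=m^2Q(z),\qquad P(z)=m^2P(-z).
\]
So $PQ$ is even, and hence entire. For ${\rm Re}\,z\ge0$,
\[
|P-z|+|Q-z|\le\pi\int\frac{\rho}{E^2+|z|^2}\le\frac{\pi}{|z|}.
\]
By Liouville's theorem $PQ-z^2$ is a constant.

Now factor $m=B(z)/B(-z)$, with $\ln B=\int\chi\,z\,dE/[E(E+z)]$. Then $P/B^2$ is also even and entire. It grows at most linearly, because $|B|\ge1$ for ${\rm Re}\,z\ge0$. So it too is constant. Consequently $P(i\omega)=p\,e^{i\varphi}$, with $p=P(0)|B(i\omega)|^2>0$. Since $P(i\omega)=i\omega+O(1/\omega)$, we have $\cos\varphi=O(\omega^{-2})$.

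The constant $PQ-z^2$ is the limit, as $x\to\infty$, of
\[
x(P+Q-2x)=4x^2\int_0^\infty\frac{\omega\sin\varphi\,d\omega}{(x^2+\omega^2)^2},
\]
which is $2$. We have obtained
\[
P(z)Q(z)=z^2+2,\qquad P(z)=P(0)B(z)^2 .\tag{19}
\]

By (18), $m$ is a ratio of solutions of a linear system with analytic coefficients. It is therefore meromorphic for ${\rm Re}\,z>-E_1$, and by symmetry everywhere. With $m=\tan\psi$,
\[
\pi\psi'=P\cos^2\psi+Q\sin^2\psi,\qquad\psi(0)=\pi/4 .\tag{20}
\]
On the positive axis $\psi'>0$ and $\pi\psi'=x+O(1/x)$. The levels $E_j$ defined by $\psi(E_j)=j\pi/2$ thus satisfy $E_j\sim\pi\sqrt j$, and the first of them is the gap. Since $(m-w)/2=-\cot2\psi$, {\it the limiting spectrum is discrete:}
\[
N_\infty(E)=\sum_{j\ge1}\frac{\pi}{2\psi'(E_j)}\,\delta(E-E_j),\qquad E>0 .\tag{21}
\]
Finally, (19) forces $Q(i\sqrt2)=0$. The real part of this condition is $\int_{E>0}\rho\,(E^2-2)/(E^2+2)^2=0$. As $\rho$ has infinitely many atoms, $E_1<\sqrt2$.

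\begin{center}{\bf III.b Concavity of the limiting angle}\end{center}

Let $\Lambda y(\omega)=\frac12\int_0^\infty[y(\omega+s)+y(\omega-s)-2y(\omega)]\,ds/s^2$. By (9) and (18), $i\omega+\Lambda e^{i\varphi}=\frac12[P(i\omega)-Q(-i\omega)]$. So (19) gives
\[
i\omega+\Lambda e^{i\varphi}=We^{i\varphi},\qquad W=\frac12\Big(p+\frac{\omega^2-2}{p}\Big).\tag{22}
\]
We have $d\ln p/d\ln\omega=4\int\chi E\omega^2dE/(E^2+\omega^2)^2$, which lies in $[0,2]$. Hence $p$, $\omega^2/p$ and $-2/p$ are nondecreasing for $\omega>0$, and so is $W$.

At fixed $\omega>0$ put $\varphi_\pm=\varphi(\omega\pm s)$ and $D(s)=\varphi_++\varphi_--2\varphi$. Define
\[
f(s)=\sin(\varphi_+-\varphi)+\sin(\varphi_--\varphi)=2\sin\frac D2\,\cos\frac{\varphi_+-\varphi_-}{2}.
\]
Because $|\varphi|<\pi/2$, $f$ has the sign of $D$ and $|f|\le|D|$. Differentiate (22) twice, multiply by $e^{-i\varphi}$ and take the imaginary part. Two integrations by parts give
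\[
W\varphi''+2W'\varphi'=\frac12\int_0^\infty\frac{f''(s)-f''(0)}{s^2}\,ds=3\int_0^\infty\frac{f(s)-s^2\varphi''}{s^4}\,ds .\tag{23}
\]

Suppose that $\varphi''>0$ somewhere on $\omega>0$. Let $h=\sin\varphi+\epsilon\,{\rm sgn}\,\omega$, with $\epsilon>0$ so small that $\epsilon|W(0)|<2\sqrt\epsilon$. The ratio $\varphi''/h$ vanishes at zero and at infinity. It therefore has a maximum $\gamma>0$ at some $\omega>0$, and we work at that point.

Both $\varphi''$ and $h$ are odd, and the weight $(s-|\omega'-\omega|)_+$ is at least as large at $\omega'>0$ as at $-\omega'$. Hence
\[
D(s)=\int(s-|\omega'-\omega|)_+\varphi''(\omega')\,d\omega'\le\gamma\int(s-|\omega'-\omega|)_+h(\omega')\,d\omega' .
\]
The right side is nonnegative, so it also bounds $f(s)$. Insert this in (23) and undo the integrations by parts. The result is $\gamma Wh+2W'\varphi'\le\gamma\Lambda h$, and so $\Lambda h\ge Wh$.

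On the other hand, (22) and $\Lambda\,{\rm sgn}\,\omega=-1/\omega$ give
\[
\Lambda h-Wh=-\omega-\epsilon/\omega-\epsilon W\le-2\sqrt\epsilon+\epsilon|W(0)|<0 .
\]
This is a contradiction. Thus {\it $\varphi$ is concave for $\omega>0$}, and consequently $D\le0$ and $f\le0$.

\begin{center}{\bf III.c The bound}\end{center}

Take any spectrum with $g=1$. Since $f\le0$ and $k<1/2s^2$,
\[
J\varphi_\infty=\int_0^\infty k|f|\,ds\le\int_0^\infty\frac{|f|}{2s^2}\,ds=\omega\cos\varphi_\infty .
\]
We need the same inequality on the real axis. For any causal $m$ and $0<x<\Delta_g$, expanding (9) with its exact remainder gives
\[
\begin{gathered}
2\Omega J_\infty m-J_\Omega m=\frac\pi2\Omega^2w\,[R(x)-m^2R(-x)],\\
R(x)=\int\frac{\rho\,F(E-x)}{(E-x)^2},\qquad F(y)=\frac1{y+\Omega\,{\rm sgn}\,y}.
\end{gathered}\tag{24}
\]
Put $t=(E+x)/(E-x)$, which is positive on the cuts. On both cuts $F(E+x)<F(E-x)$, so
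\[
R(x)-m^2R(-x)>\int\frac{\rho}{(E-x)^2}\,F(E-x)\Big(1-\frac{m^2}{t^2}\Big).
\]
Without the factor $F$, this integral equals $m'(x)-m^2m'(-x)=0$. We may therefore subtract any constant from $F$. Now $F(E-x)=(t-1)/(2x+\Omega|t-1|)$ increases with $t$. Subtracting its value at $t=m(x)$ makes the integrand nonnegative.

So (24) is positive, and $Jm_\infty<x\cosh u_\infty$ on $(0,E_1)$. By Section II.b, $\varphi\ge\varphi_\infty$, and $u>u_\infty$ on the common gap. Since $m_\infty$ has a pole at $E_1$, {\it we conclude that $\Delta_g\le E_1$, which is Eq.~(2).}

The inequality $\varphi\ge\varphi_\infty$ also shows that any two subsequential limits bound each other. So $m_\infty$ and the levels $E_j$ are uniquely defined.

\begin{center}{\bf IV. GAP AND DENSITY OF STATES BEYOND THE CROSS-OVER}\end{center}

We now fix the shape of a bounded spectrum and put $\eta=\Omega_*/g$, which is proportional to $\lambda^{-1/2}$. In our units $\int\Omega^2d\nu=\eta/2$. The top frequency $\Omega_m$ is of order $\eta$, and $\Gamma$ is of order $1/\eta$. Constants may depend on the shape but not on $\eta$.

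\begin{center}{\bf IV.a Reduction to a differential equation}\end{center}

For $1\le a\le3/2$, the function $\bar m(z)=m_\infty(az)$ solves $J_\infty\bar m=a^2z\cosh\bar u$. We claim that $J\bar m\ge(1-C\eta)J_\infty\bar m$ on $(0,E_1/2]$, and that the same holds for $\bar\varphi$ on $\omega>0$.

On the real interval this follows from (24), whose bracket is $O(x)$ uniformly in $\Omega$. On the imaginary axis, with $f$ built from $\bar\varphi$,
\[
J_\infty\bar\varphi-J\bar\varphi=\int d\nu\int_0^\infty\frac{\Omega^3|f|\,ds}{s^2(s^2+\Omega^2)}\le\frac{\pi\eta}{4}\sup_s\frac{|f|}{s^2}\le C\eta\min(\omega,\omega^{-2}).
\]
For small $\omega$ we used $|D|\le\omega s^2\sup|\bar\varphi'''|$. For large $\omega$ we used $|\bar\varphi''|\le C/\omega^2$ when $s\le\omega/2$, and $|f|\le2$ otherwise.

Conversely, $J_\infty\bar\varphi$ is at least a positive multiple of $\min(\omega,\omega^{-2})$. For bounded $\omega$ this holds because it equals $a^2\omega\cos\bar\varphi$. For large $\omega$ it holds because $|f|$ is bounded below on $\omega-1\le s\le\omega$. This proves the claim.

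Choose $a=1+C'\eta$ with $C'$ large. The comparison principle then gives $\varphi\le\bar\varphi$, and $u<\bar u$ up to $\min(E_1/2,\Delta_g)$. By (14), $\Delta_g>E_1/2$. Put $x_0=E_1/4$. Together with Section III.c and $\omega\varphi_\infty'\le1$, we have
\[
\sup_\omega|\varphi-\varphi_\infty|=O(\eta),\qquad m(x_0)-m_\infty(x_0)=O(\eta).\tag{25}
\]
In particular $\kappa$ is bounded, and $m\to m_\infty$ off the real axis by Vitali's theorem. So $N$ converges weakly to (21).

For ${\rm Re}\,z\ge x_0/2$ and small $\eta$, Eq.~(11) gives
\[
A(z)=P_\eta+\pi\int m(z-\Omega)\,d\nu,\qquad A(-z)=-Q_\eta+\pi\int w(z-\Omega)\,d\nu .\tag{26}
\]
The functions $P_\eta,Q_\eta$ are $z$ plus integrals over the imaginary axis. They are analytic, and real on the real axis. By (25) they equal $P+O(\eta)$ and $Q+O(\eta)$ uniformly. Equation (10) becomes
\[
2\pi\int\sinh[u(z)-u(z-\Omega)]\,d\nu=P_\eta w+Q_\eta m .
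\]
For $d\ge2\Omega_m$, the bounds (8) control the Taylor expansion of the left side:
\[
\pi u'-\frac{\pi\eta}{2}u''=P_\eta w+Q_\eta m+O(\eta^2/d^3).\tag{27}
\]

\begin{center}{\bf IV.b The logarithmic shift of the edge}\end{center}

Let $x_0\le x\le x_1=\Delta_g-2\Omega_m$, so that $d=\Delta_g-x$. Equations (8) and (27) give $m\le C/d$.

At the edge, (14) and (26) give $\int w(\Delta_g-\Omega)\,d\nu=O(1)$. The frequencies above $\Omega_m/2$ have weight of order $1/\eta$, so $w(\Delta_g-\Omega_m/2)\le C\eta$. Integrating $u'\le1/d+C$ gives $w\le Cd$. Thus $w$ is of exact order $d$ on $[x_0,x_1]$. Multiplying (27) by $w$,
\[
-\pi w'=Q+Pw^2+\frac{\pi\eta}{2}wu''+O(\eta+\eta^2/d^2).\tag{28}
\]

Let $X(x,w)$ be the point where the solution of the limiting equation $-\pi w'=Q+Pw^2$ through $(x,w)$ reaches zero. It is smooth, because $Q\ge x>0$, and $\partial_wX(x,0)=\pi/Q(x)$. Along the true solution, $X=E_1+O(\eta)$ at $x_0$ by (25), and $X=\Delta_g+O(\eta)$ at $x_1$. In between, (28) gives
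\[
\frac{dX}{dx}=-\frac\eta2\Big[\frac{\pi}{Q(\Delta_g)}+O(d)\Big]wu''+O(\eta+\eta^2/d^2).
\]
Since $wu''=O(1/d)$, all the error terms integrate to $O(\eta)$.

For the main term we integrate by parts. We use $wu'=O(1)$ and $-w'=Q(\Delta_g)/\pi+O(d+\eta/d)$, which follows from (28). Then
\[
\int_{x_0}^{x_1}wu''dx=-\int_{x_0}^{x_1}w'u'\,dx+O(1)=\frac{Q(\Delta_g)}{\pi}\,u(x_1)+O(1).
\]
Finally $u(x_1)=\ln(1/\eta)+O(1)$. The factor $Q(\Delta_g)$ cancels, and
\[
\Delta_g=E_1-\frac\eta2\ln\frac1\eta+O(\eta).
\]
{\it This is Eq.~(3). It shows that the constant in (2) cannot be lowered for any bounded shape of the spectrum.}

\begin{center}{\bf IV.c The dips}\end{center}

Let $z=x+iy$, with $x\ge x_0$ bounded and $0<y\le1$. By (7), $|m|$ and $|w|$ are at most $C/y$. Put $h_\eta=(m-m_\infty)/\eta$. Multiplying (27) by $m$ and subtracting (18) gives
\[
\pi h_\eta'=Q(m+m_\infty)h_\eta+\frac{P_\eta-P}{\eta}+\frac{Q_\eta-Q}{\eta}m^2+\frac\pi2mu''+O(\eta|m|/d^3).
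\]
By (25), $h_\eta(x_0)$ is bounded. Integrate from $x_0$ to $x_0+i$, then to $x+i$, and then down to $z$. The coefficients are bounded on the first two legs.

On the last leg, as long as $y\ge2\Omega_m$, the coefficient of $h_\eta$ is $O(1/y)$ and the source is $O(1/y^3)$. Gronwall's inequality gives $|h_\eta|\le Cy^{-M}$ for some fixed $M\ge2$. For $y<2\Omega_m$ we have directly $|h_\eta|\le C/(\eta y)\le C'/y^2$.

Thus $h_\eta$, and also $(w-w_\infty)/\eta=-ww_\infty h_\eta$, obey a power bound in $1/y$ that is uniform in $\eta$. Along a subsequence they converge locally uniformly for $y>0$. Their boundary values then converge as distributions, as one sees by integrating sufficiently many times in $z$. We may also assume that $h_\eta(x_0)$, $(P_\eta-P)/\eta$ and $(Q_\eta-Q)/\eta$ converge.

Write the limit of $h_\eta$ as $(1+m_\infty^2)v$. Near the real axis, in terms of the phase $\psi$ of Eq.~(20),
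\[
v'=\frac{Q-P}{\pi}\sin2\psi\;v-\psi'^2\cot2\psi+b(z),\qquad v(x_0)\ \mbox{real}.\tag{29}
\]
The function $b$ collects $\psi''/2$ and the corrections to $P$ and $Q$. It is analytic and real on the real axis, so it does not affect ${\rm Im}\,v$.

The cotangent term has simple poles at the $E_j$, with residues $-\psi'(E_j)/2$. Passing above $E_j$ therefore raises ${\rm Im}\,v$ by $\pi\psi'(E_j)/2$. Between the levels, ${\rm Im}\,v$ obeys the homogeneous equation.

In a dip $N_\infty=0$, and the first variation of $(m-w)/2$ is $2v/\sin^22\psi$. Hence $N/\eta$ converges there to
\[
\begin{gathered}
n(E)=\frac{\pi\,G(E)}{\sin^22\psi(E)}\sum_{E_j<E}\frac{\psi'(E_j)}{G(E_j)},\\
G(E)=\exp\Big[\frac1\pi\int_0^E(Q-P)\sin2\psi\,dx\Big].
\end{gathered}\tag{30}
\]
This expression does not depend on the subsequence, so the whole family converges. Since $N\ge0$, convergence as distributions implies convergence of averages over intervals. {\it This proves Eq.~(4).}

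The averaging removes any structure on the scale of the phonon frequencies. What remains depends on the spectrum only through $g$ and $\Omega_*$. This gives a precise form to the observation of Ref.~\cite{VP} that the dip does not reflect features of $\alpha^2F$. By (3) and (4), its depth measures the ratio in the cross-over condition directly: $N\simeq E_1(\Omega_*/\Delta_g)\,n$.

\begin{center}{\bf V. THE COHERENCE LENGTH AND MIGDAL'S THEOREM}\end{center}

Ref.~\cite{VP} connects the cross-over to $k_F\xi$ through the BCS formula $\xi=v_F/\pi\Delta_g$. In Eliashberg theory the propagator at frequency $i\omega$ decays with distance as $\exp(-|A(i\omega)|r/v_F)$. The corresponding length is $\xi=v_F/(\pi\inf_\omega|A(i\omega)|)$, which reduces to the BCS one for a constant gap and $Z=1$.

By (5),
\[
|A(i\omega)|=\omega\sin\varphi+\int k(s)\cos[\varphi(\omega)-\varphi(\omega+s)]\,ds .
\]
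We restore $g$, and use $k<g^2/2s^2$ and $1-\cos[\cdots]\le\min(\kappa^2s^2/2,2)$. This gives
\[
\Gamma-2g^2\kappa\le\inf_\omega|A(i\omega)|\le\Gamma .\tag{31}
\]
At large $\lambda$, $g\kappa$ is bounded by Section IV.a. Hence $\xi=(v_F/\pi\Gamma)[1+O(\lambda^{-1/2})]$. This is shorter than $v_F/\pi\Delta_g$ by a factor of order $\sqrt\lambda$.

For Einstein phonons $\Gamma=\pi\lambda\Omega/2$. With $k_Fv_F=2E_F$, the condition $k_F\xi=2\pi$ then reads $\lambda\Omega\simeq2E_F/\pi^3$. It is thus a condition on the Migdal parameter $\lambda\Omega/E_F$ \cite{CAEK}, whereas $\lambda^*$ does not involve $E_F$. The two conditions can coincide in a given material, but they are not equivalent. For $\Omega\ll E_F$ the equations develop deep dips while $k_F\xi$ is still large.

\begin{center}{\bf VI. CONCLUSIONS}\end{center}

For the isotropic Eliashberg equations at $T=0$ and $\mu^*=0$ we have established the following.

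-- The positive solution is unique and causal, and it has a hard gap that increases strictly with the coupling.

-- The gap never exceeds $E_1\sqrt{\lambda\langle\omega^2\rangle}$, and $E_1<\sqrt2$ is the best constant. This is the spectroscopic counterpart of the sharp bound on $T_c$.

For bounded spectra we have also shown the following.

-- The gap passes the phonon energy at a single coupling, which exceeds $2.46$ for an Einstein spectrum.

-- At large coupling the gap lies below the bound by $\frac14\Omega_*\ln\lambda+O(\Omega_*)$.

-- The first and second peaks become the two lowest members of the ladder $gE_j$, and the density of states in all the dips is given by Eqs.~(4) and (30).

Equations (3) and (4) are asymptotic, and we have not bounded their errors at $\lambda\approx3$. We have not treated finite temperature or Coulomb repulsion. All the results concern the Eliashberg equations themselves. Whether a real lattice remains described by them at such couplings is a separate question \cite{CAEK,YA2,PEAC}.

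\end{document}
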